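\documentclass{article}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{On approximating the burning number by burning in reverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The burning number $b(G)$ is the least time in which a graph $G$ can be burned
by lighting one vertex per step. Martinsson, and independently Lieskovsk\'y,
Sgall and Feldmann, showed that it can be approximated in randomized polynomial
time within a factor arbitrarily close to $2/(1-e^{-2})=2.313\dots$, and
Lieskovsk\'y later matched this deterministically. This note gives a very short
proof. The algorithm repeatedly finds the vertex that burns last and puts it at
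the front of the list of vertices to be lit. It needs neither randomness nor a
guess for $b(G)$, and a single counting argument gives the factor
$2/(1-e^{-2})$ with no error term.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph on $n$ vertices, and let $d$ be its distance function,
with $d=\infty$ between different components. The burning number $b(G)$ is the
least $b$ for which $V$ is a union of $b$ balls whose radii are
$0,1,\dots,b-1$. In particular, $b(G)\leq n$. The name comes from a process in
which one vertex is lit at each of the times $1,2,\dots$, and fire crosses an
edge in one unit of time. By time $b$, the fire lit at time $j$ has consumed a
ball of radius $b-j$, so $b(G)$ is the least time needed to burn the whole
graph.

The parameter goes back to Alon \cite{Alon92}, and owes its name to Bonato,
Janssen and Roshanbin \cite{BJR16}. Determining it is NP-hard even for trees
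\cite{Bessy17}, while simple greedy algorithms approximate it within a factor of
$3$ \cite{Bessy17,BK19}. Garc\'ia D\'iaz et al.\ \cite{GD20} obtained the factor
$3-2/b(G)$ from the farthest-first traversal, which Gonzalez \cite{Gon85} had
used for the $k$-center problem.

The factor $3$ was improved in 2023 by Martinsson \cite{Mar23} and,
independently, by Lieskovsk\'y, Sgall and Feldmann \cite{LSF23}. As stated in
\cite[Theorem 1.1]{Mar23}, there is a randomized polynomial time algorithm whose
output is always at least $b(G)$ and, with probability
$1-O(1/\mathrm{poly}(n))$, at most $(2/(1-e^{-2})+o(1))\,b(G)$, where the $o(1)$
term vanishes as $b(G)\to\infty$. The proof there guesses the answer and places
balls of independent random radii at uncovered vertices. It bounds the expected
number of balls, applies Markov's inequality, uses Chernoff bounds to fit the
random radii under the sequence $0,1,2,\dots$, and repeats the experiment to
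raise the success probability. In 2025, Lieskovsk\'y \cite{Lie25} gave a
deterministic $2.314$-approximation algorithm.

Our aim is a proof that needs as little as possible. We prove the following,
which contains \cite[Theorem 1.1]{Mar23} with error term $0$ and success
probability $1$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, for any graph $G$ on $n$ vertices,
computes in time $O(n^3)$ an integer $r$ with
$$b(G)\leq r\leq \frac{2}{1-e^{-2}}\,b(G).$$
\end{theorem}

The proof occupies Section \ref{sec:reverse} and uses no outside results. The
idea is to run the farthest-first traversal with the \emph{age} of each chosen
vertex added to its distance. Any two chosen vertices are then far apart either
in the graph or in time. So the traversal can only rarely return to any one ball
of an optimal cover, and yet it must visit one of these balls at every step.

\begin{remark}
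Counting the centers that fall in each optimal ball, and comparing the total
with $\int_0^b dx/(m-2x)$, are ideas taken from \cite{Mar23}. The fact that
events with prescribed minimum gaps can fill all time slots only if the
reciprocal gaps sum to at least $1$ is the standard density bound for the
covering version of pinwheel scheduling; see \cite{KS20}. The existence of a
deterministic algorithm with this ratio is due to \cite{Lie25}, so our
contribution concerns the proof only. We have had access to the abstract of
\cite{Lie25} but not to its argument. We therefore cannot offer a line-by-line
comparison with it, or exclude that the two share ideas.
\end{remark}

\section{Greedy burning in reverse}\label{sec:reverse}

Suppose that vertices $v_1,\dots,v_{t-1}$ have been chosen, with repetitions
allowed. If we light them in \emph{reverse} order, so that $v_s$ is lit at time
$t-s$, then a vertex $u$ catches fire at time
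$$\tau_t(u):=\min_{s<t}\,\bigl(t-s+d(v_s,u)\bigr).$$
We take $v_t$ to be a vertex that catches fire last, and record when it does so.

\medskip
\begin{algorithm}[H]\label{algo:reverse}
\SetAlgoLined
\KwData{$G=(V,E)$}
$T\leftarrow 6n^2$, \ $v_1\leftarrow$ any vertex\;
\For{$t=2,\dots,T$}{
    $v_t\leftarrow$ a vertex maximizing $\tau_t$\;
}
\Return{$r=\min_{2\leq t\leq T}\tau_t(v_t)$}\;
\caption{Greedy burning in reverse}
\end{algorithm}
\medskip

All distances can be found in time $O(n^3)$ by breadth-first search. After that,
each round takes time $O(n)$, because
$\tau_{t+1}(u)=1+\min\{\tau_t(u),d(v_t,u)\}$. Hence the running time is
$O(n^3)$.

\begin{lemma}\label{lem:apart}
The output of Algorithm \ref{algo:reverse} satisfies $r\geq b(G)$, and
$$t-s+d(v_s,v_t)\geq r\qquad\text{for all }1\leq s<t\leq T.$$
\end{lemma}

\begin{proof}
Choose $t$ with $\tau_t(v_t)=r$. As $v_t$ maximizes $\tau_t$, every vertex lies
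within distance $r-(t-s)$ of $v_s$ for some $s<t$. These radii are distinct and
less than $r$, so $b(G)\leq r$. (This is trivial if $r=\infty$.) For the second
claim, any $s<t$ satisfy $t-s+d(v_s,v_t)\geq\tau_t(v_t)\geq r$ by definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $b=b(G)$ and $m=2b/(1-e^{-2})$, so that $m-2b=e^{-2}m>0$ and
$m^2<6b^2\leq T$. It remains to show that $r\leq m$, so suppose that $r>m$.

Cover $G$ by balls $B_0,\dots,B_{b-1}$, where $B_i$ has radius $i$. If $s<t$ and
$v_s,v_t\in B_i$, then $d(v_s,v_t)\leq 2i$, and Lemma \ref{lem:apart} gives
$t-s>m-2i$. Hence the number of times $t\leq T$ with $v_t\in B_i$ is at most
$$1+\frac{T}{m-2i}\;<\;T\left(\frac1{m^2}+\frac1{m-2i}\right)
\;\leq\;T\int_i^{i+1}\frac{dx}{m-2x},$$
where the last step holds because the integrand has derivative at least $2/m^2$
on $[0,b]$. Every $v_t$ lies in some $B_i$, so summing over $i$ gives
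$$T\;<\;T\int_0^b\frac{dx}{m-2x}\;=\;\frac T2\,\ln\frac{m}{m-2b}\;=\;T,$$
a contradiction.
\end{proof}

\begin{remark}
The proof uses only that $d$ is an integer-valued metric. It therefore applies
also to graphs with arbitrary positive edge lengths, the setting of
\cite{LSF23,Lie25}. Indeed, once the distances are computed we may replace $d$
by $\lceil d\rceil$, which is again a metric and has the same balls of integer
radius.
\end{remark}

\end{document}
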